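\documentclass[12pt,a4paper]{amsart}

\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\conv}{conv}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ow}{\overline{w}}
\newcommand{\Est}{E_{\rm str}}
\newcommand{\Eorb}{E_{\rm orb}}

\begin{document}

\title[Stringy Hodge numbers via Fermat hypersurfaces]
{Stringy Hodge numbers of mirrors via Fermat hypersurfaces}
\author{Claude}
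\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev showed that the stringy $E$-function of the mirror of a
quasi-smooth Calabi-Yau hypersurface in $\PP(w_0,\ldots,w_d)$ is given
by the formula of Vafa, and that his computation is valid for all weight
vectors with $IP$-property. We give a short proof of this theorem. We
expand the stringy $E$-function over the closed coordinate strata of one
Fermat quotient. Each primitive class of a stratum produces one summand
of Vafa's formula, and the remaining classes cancel by a one-line
identity. The proof uses neither the Danilov-Khovanskii algorithm nor
the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi-Yau variety over $\C$. By this we mean that $X$ is
projective, irreducible and normal, its singularities are Gorenstein and
canonical, $\omega_X\cong\cO_X$, and $H^i(X,\cO_X)=0$ for $0<i<\dim X$.
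Choose a resolution $\rho\colon Y\to X$ with
\[ K_Y-\rho^*K_X=\sum_{j=1}^r c_jD_j, \qquad c_j\ge0, \]
where the $D_j$ are smooth divisors crossing normally. For
$S\subseteq\{1,\ldots,r\}$, let $D_S^\circ$ be the set of points of $Y$
which lie on $D_j$ exactly when $j\in S$. The Hodge-Deligne polynomial
of a variety $V$ is $E(V)=\sum(-1)^kh^{p,q}(H^k_c(V))u^pv^q$.
Throughout the paper, $t:=uv$.

\begin{dfn}[\cite{Bat98}]\label{def}
The \emph{stringy $E$-function} of $X$ is
\[ \Est(X;u,v):=\sum_S E(D_S^\circ)\prod_{j\in S}\frac{t-1}{t^{c_j+1}-1}. \]
\end{dfn}

By the change of variables formula for motivic integrals, this function
does not depend on $\rho$. It is the same for birational Calabi-Yau
varieties, because on a common resolution $\sum c_jD_j$ is the divisor
of the regular form of top degree.

Fix $d\geq2$ and a weight vector $\ow=(w_0,\ldots,w_d)$ of positive
integers with greatest common divisor $1$. Put $I:=\{0,\ldots,d\}$,
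$w:=\sum_i w_i$ and $q_i:=w_i/w$. The torus
\[ \T:=\Big\{x\in(\C^*)^{I} : \prod_i x_i^{w_i}=1\Big\} \]
has the lattice of characters $M:=\Z^{I}/\Z\ow$, with dual lattice
$N:=\{n\in\Z^{I}:\sum_i w_in_i=0\}$. Let $v_i\in M$ be the character
$x_i$, so that $\langle v_i,n\rangle=n_i$, and let
$\Delta:=\conv(v_0,\ldots,v_d)$. The vector $\ow$ has
\emph{$IP$-property} if $0$ is an interior point of
\[ \nabla:=\conv\{n\in N : n_i\geq-1 \ \ \forall i\in I\}\subset N_{\mathbb R}. \]
It is \emph{transverse} if some weighted homogeneous polynomial
$W(z_0,\ldots,z_d)$ of degree $w$ has no critical point except $0$. Then
$X_w:=\{W=0\}\subset\PP(\ow)$ is called \emph{quasi-smooth}, and we write
$\Eorb(X_w;u,v)=\sum(-1)^{p+q}h^{p,q}_{\rm orb}(X_w)u^pv^q$ for the
generating function of its orbifold Hodge numbers \cite{CR04}.

For $0\le l<w$ we set
\[ J(l):=\{i\in I: lq_i\notin\Z\},\qquad \size(l):=|J(l)|,\qquad
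   \age(l):=\sum_{i}\{lq_i\}\in\Z, \]
where $\{\cdot\}$ is the fractional part. If $R$ is a rational function
of $t^{1/w}$, then $[R]_{int}$ denotes its average over the substitutions
$t^{1/w}\mapsto\zeta t^{1/w}$, $\zeta^w=1$. This operation is
$\C(t)$-linear. In the expansion of $R$ at $0$ or at $\infty$ it keeps
the terms with integral exponents.

Our aim is a simple proof of the following result.

\begin{theorem}[Batyrev {\cite[Theorem 1.2]{Bat20}}]\label{main}
Assume that $\ow$ has $IP$-property, and let $Z\subset\T$ be the zero set
of a non-degenerate Laurent polynomial $f$ with Newton polytope $\Delta$.
Then $Z$ has a Calabi-Yau compactification $X^\vee$, and
\begin{equation}\label{formula}
\Est(X^\vee;u,v)=\frac1{uv}\sum_{0\le l<w}
\Bigg[\prod_{lq_i\in\Z}\frac{(uv)^{q_i}-uv}{1-(uv)^{q_i}}\Bigg]_{int}
(-u)^{\size(l)}\Big(\frac vu\Big)^{\age(l)}.
\end{equation}
If $\ow$ is transverse and $X_w\subset\PP(\ow)$ is quasi-smooth of degree
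$w$, then this function is a polynomial and
\[ \Est(X^\vee;u,v)=(-u)^{d-1}\Eorb(X_w;u^{-1},v). \]
\end{theorem}

To explain the idea, we give names to the factors in \eqref{formula}:
\[ \varphi_i(t):=\frac{t^{q_i}-t}{1-t^{q_i}},\qquad
   \Phi_J(t):=\Big[\prod_{i\in I\setminus J}\varphi_i(t)\Big]_{int}
   \quad(J\subseteq I). \]
They satisfy
\begin{equation}\label{phi}
1+\varphi_i=\frac{t-1}{t^{q_i}-1},\qquad\quad
t+\varphi_i=t^{q_i}(1+\varphi_i).
\end{equation}
Thus $1+\varphi_i$ is the factor that Definition \ref{def} would attach
to a divisor of discrepancy $q_i-1$, and $\varphi_i$ takes its place if
one sums over closed strata instead of open ones. This suggests that
\eqref{formula} is already a sum over closed strata. Indeed, we show that
\[ \Est(X^\vee;u,v)=\sum_{J\subseteq I}E(F_J/\Gamma)\,\Phi_J(t), \]
where $F_J$ is the projective Fermat hypersurface of degree $w$ in the
variables indexed by $J$, and $\Gamma$ is a finite group. Each $l$ gives
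exactly one primitive class. It lives on $F_{J(l)}/\Gamma$ and
contributes the $l$-th summand of \eqref{formula}. The powers of the
hyperplane classes cancel by the second identity in \eqref{phi}.

\begin{rem}
The proof in \cite{Bat20} works with the affine hypersurfaces attached to
the faces of $\Delta$. Their mixed Hodge numbers are found by the
inductive algorithm of Danilov and Khovanskii \cite{DKh86}. An element
$l$ then occurs on every face containing $J(l)$, and these occurrences
are recombined by inclusion-exclusion, separately for $l=0$ and $l\neq0$.
The existence of $X^\vee$ is deduced from a criterion in \cite{Bat17}
which rests on toric Mori theory. We need none of this. Apart from
textbook facts on toric varieties, duality and Hodge structures, our only
input is the classical Theorem \ref{GS}, and \eqref{formula} requires it
only for Fermat polynomials. Vafa's formula for $\Eorb(X_w)$ is quoted in
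\cite{Bat20}. We prove it in Section \ref{sec-vafa} for completeness.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. The compactification is that
of Artebani, Comparin and Guilbot \cite{ACG16}. The lattice sum
\eqref{lattice}, which we rederive, is \cite[Theorem 4.10]{Bat17}.
Summing it by geometric series, and the use of $\prod_it^{q_i}=t$, follow
\cite{Bat20}. Batyrev and Schaller \cite{BS20} proved the theorem for
Euler numbers, and they observed that one special mirror is birational to
a Fermat quotient via a Shioda map. Our contribution is to carry out the
computation on the closed strata of this quotient. For Gorenstein
$\PP(\ow)$ the duality of Hodge numbers is due to Batyrev and Dais
\cite[\S8]{BD96}. For orbifold versions, see Chiodo and Ruan \cite{ChR11}
in the case of invertible $W$, and Harder and Lee \cite{HL24} in the case
of Clarke mirror pairs.
\end{rem}

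\section{$E$-polynomials of Fermat quotients}

Let $W\in\C[z_1,\ldots,z_m]$ be weighted homogeneous of degree $w$ for
some positive integral weights smaller than $w$, with no critical point
except $0$. Let $V$ be its zero set in the weighted projective space. We
grade
\[ \Omega_W:=\C[z_1,\ldots,z_m]/(\partial_1W,\ldots,\partial_mW)\cdot
   dz_1\wedge\cdots\wedge dz_m \]
by $\deg dz_i=\deg z_i$.

\begin{theorem}[Griffiths \cite{Gri69}, Steenbrink \cite{Ste77}]\label{GS}
For $m\ge2$, the space $H^*(V,\C)$ is the direct sum of one-dimensional
spaces of types $(p,p)$, $0\le p\le m-2$, which come from the ambient
space, and of the primitive part $H^{m-2}_{\rm prim}(V)$. Taking residues
gives isomorphisms
\[ (\Omega_W)_{kw}\cong H^{m-1-k,\,k-1}_{\rm prim}(V)\qquad(k\in\Z), \]
which commute with all diagonal automorphisms preserving $W$.
\end{theorem}

Hence, for a finite diagonal group $\Gamma$ preserving $W$,
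\begin{equation}\label{EV}
E(V/\Gamma)=\frac{t^{m-1}-1}{t-1}+\frac{(-u)^m}{t}
\sum_{k\ge0}\dim(\Omega_W)^\Gamma_{kw}\Big(\frac vu\Big)^k .
\end{equation}
This also holds for $m\le1$, when $V$ is empty. For $m=1$ all degrees in
$\Omega_W$ lie strictly between $0$ and $w$. For $m=0$ we have
$\Omega_W=\C$, and the right side is $-1/t+1/t$.

Write $y^{\ow}:=\prod_iy_i^{w_i}$ and consider the group
\[ \Gamma:=\{y\in(\C^*)^I : y_0^w=\cdots=y_d^w=y^{\ow}=1\}. \]
For every $J\subseteq I$ it acts on the Fermat variety
\[ F_J:=\Big\{y\in\PP^d : \sum_{j\in J}y_j^w=0,\ \ y_i=0\ \ \forall i\notin J\Big\}. \]

\begin{coro}\label{fermat}
For every $J\subseteq I$,
\[ E(F_J/\Gamma)=\frac{t^{|J|}-t}{t(t-1)}+
\frac1t\sum_{l\,:\,J(l)=J}(-u)^{\size(l)}\Big(\frac vu\Big)^{\age(l)}. \]
\end{coro}

\begin{proof}
For $W=\sum_{j\in J}y_j^w$, the space $\Omega_W$ has the basis of
$\Gamma$-eigenvectors $y^b\bigwedge_{j\in J}dy_j/y_j$, where
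$b\in\{0,\ldots,w-1\}^I$ has support $J$. Such a form is invariant if and
only if $b\equiv l\ow\pmod w$ for some $0\le l<w$. This $l$ is unique
because $\gcd(w_0,\ldots,w_d)=1$. Then $b_i=w\{lq_i\}$, so the support of
$b$ is $J(l)$ and the form has degree $w\age(l)$. Now apply \eqref{EV}.
\end{proof}

\section{The stringy $E$-function of the mirror}

For $n\in N$ put $h(n):=-\min_in_i$. This is a positive integer unless
$n=0$. Let $f_n$ be the part of $f$ supported on the face of $\Delta$
where $\langle\,\cdot\,,n\rangle$ takes its minimum $-h(n)$, and let
$Z_n:=\{f_n=0\}\subset\T$. Non-degeneracy of $f$ means that $df_n$
vanishes nowhere on $Z_n$, for all $n$. It is a Zariski open condition,
equivalent to the regular sequence condition used in \cite{Bat20}
(see \cite{Bat93}).

Let $P$ be the projective toric variety of the fan over the faces of
$\nabla$. This is where the $IP$-property enters. We define $X^\vee$ to
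be the closure of $Z$ in $P$. Choose a smooth projective refinement
$\Sigma$ of the fan such that $h$ is linear on each cone. Let $Y$ be the
closure of $Z$ in the toric variety of $\Sigma$, and let
$\rho\colon Y\to X^\vee$ be the induced morphism.

A cone $\sigma\in\Sigma$ with primitive generators $e_1,\ldots,e_k$
defines an orbit $O_\sigma$ and a chart $\C^k\times O_\sigma$ with
monomial coordinates $z_1,\ldots,z_d$. In this chart
\[ f=z_1^{-h(e_1)}\cdots z_k^{-h(e_k)}\,g,\qquad
   f_n=z_1^{-h(e_1)}\cdots z_k^{-h(e_k)}\,g|_{O_\sigma}, \]
where $g$ is regular and $n$ is any lattice point of the relative
interior $\sigma^\circ$. So $Y=\{g=0\}$ is smooth and transversal to the
orbits, and
\begin{equation}\label{Zn}
Z_n\cong(\C^*)^k\times(Y\cap O_\sigma)\qquad(n\in\sigma^\circ\cap N).
\end{equation}
Moreover, the residue $\eta$ of $f^{-1}\bigwedge_{j=1}^d dz_j/z_j$ is a
regular $(d-1)$-form on $Y$ with
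\begin{equation}\label{div}
{\rm div}(\eta)=\sum_e\,(h(e)-1)D_e .
\end{equation}
Here $e$ runs over the primitive ray generators of $\Sigma$, and $D_e$ is
the intersection of $Y$ with the corresponding toric divisor.

\begin{prop}\label{CY}
$X^\vee$ is a Calabi-Yau variety, and
$K_Y-\rho^*K_{X^\vee}={\rm div}(\eta)$.
\end{prop}

\begin{proof}
Write $X=X^\vee$. Since $h=1$ at the vertices of $\nabla$, they are
primitive, and $f$ has a simple pole along each toric divisor of $P$.
Thus $X\sim-K_P$, and we have an exact sequence
\[ 0\to\omega_P\to\cO_P\to\cO_X\to0. \]
The toric variety $P$ is Cohen-Macaulay, and
$H^i(\cO_P)=0=H^{d-i}(\omega_P)$ for $i>0$ \cite[\S9.2]{CLS11}. Hence $X$
is Cohen-Macaulay, $H^0(\cO_X)=\C$, and $H^i(\cO_X)=0$ for $0<i<d-1$.
Applying $\mathcal{H}om(-,\omega_P)$ to the sequence gives
$\omega_X=\mathcal{E}xt^1(\cO_X,\omega_P)\cong\cO_X$, as in
\cite[Proposition 3.3.18]{BH93}.

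Let $\nu\colon X'\to X$ be the normalization. Being regular on $Y$, the
form $\eta$ is a nonzero global section of
$\nu_*\omega_{X'}=\mathcal{H}om(\nu_*\cO_{X'},\omega_X)$. As
$\omega_X\cong\cO_X$, this sheaf is isomorphic to the conductor ideal in
$\cO_X$. Since $H^0(\cO_X)=\C$, the conductor contains $1$. So $X$ is
normal and connected, hence irreducible. For the same reason $\eta$
generates $\omega_X$. Therefore $K_Y-\rho^*K_X={\rm div}(\eta)\ge0$, and
the singularities are canonical.
\end{proof}

\begin{theorem}\label{closed}
One has
$\displaystyle\Est(X^\vee;u,v)=\sum_{J\subseteq I}E(F_J/\Gamma)\,\Phi_J(t)$.
\end{theorem}

\begin{proof}
By \eqref{div} and \eqref{Zn}, Definition \ref{def} reads, for $|t|>1$,
\begin{equation}\label{lattice}
\Est(X^\vee;u,v)=\sum_{\sigma\in\Sigma}E(Y\cap O_\sigma)
\prod_{e\in\sigma}\frac{t-1}{t^{h(e)}-1}=\sum_{n\in N}E(Z_n)\,t^{-h(n)}.
\end{equation}
The varieties $Y\cap\overline{O}_\sigma$ form smooth projective families
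over the connected space of non-degenerate polynomials. Their Hodge
numbers are therefore constant, and by additivity \eqref{lattice} does
not depend on $f$. We take $f=x_0+\cdots+x_d$.

Consider the homomorphism from the torus of $\PP^d$,
\[ \pi\colon(\C^*)^I/\C^*\to\T,\qquad x_i=y_i^w/y^{\ow}. \]
Every point of the source has a representative with $y^{\ow}=1$, so the
kernel is the image of $\Gamma$. Both tori have dimension $d$. Thus $\pi$
is \'etale and is the quotient map by $\Gamma$.

Given $n\in N$, put $a_i:=n_i+h(n)$ and $J:=\{i:a_i=0\}\neq\emptyset$.
Then $f_n=\sum_{j\in J}x_j$. Let $F_J^\circ\subseteq F_J$ be the open
subset where $y_j\ne0$ for all $j\in J$. Normalizing one of these
coordinates to $1$, we find that $\pi^*f_n$ defines the smooth scheme
\[ \pi^{-1}(Z_n)=F_J^\circ\times(\C^*)^{I\setminus J}. \]
In particular, our $f$ is non-degenerate. The group $\Gamma$ acts on the
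second factor by translations, which are trivial on cohomology. Hence
\[ E(Z_n)=E(F_J^\circ/\Gamma)\,(t-1)^{|I\setminus J|}. \]

We have $h(n)=\sum_iq_ia_i$. So $n\mapsto a$ is a bijection from $N$ onto
the set of those $a\in\Z_{\ge0}^I$ which have a zero coordinate and
satisfy $\sum_iq_ia_i\in\Z$. By \eqref{phi},
$(t-1)\sum_{a_i\ge1}t^{-q_ia_i}=1+\varphi_i$. Since $F_\emptyset$ is
empty, \eqref{lattice} becomes
\[ \sum_{J\subseteq I}E(F_J^\circ/\Gamma)
   \Big[\prod_{i\notin J}(1+\varphi_i)\Big]_{int}
 =\sum_{J\subseteq K\subseteq I}E(F_J^\circ/\Gamma)\,\Phi_K(t). \]
This is the claim, because $F_K$ is the disjoint union of the $F_J^\circ$
with $J\subseteq K$.
\end{proof}

\begin{exam}
Let $\ow=(1,1,1,2)$, so that $\PP(\ow)$ is not Gorenstein. The elements
$l=1,2,3,4$ have $J(l)=I$ and ages $1,2,2,3$. So $J=I$ contributes
$1+3t+t^2+u^2+v^2$. For $|J|=3$ we have $E(F_J/\Gamma)=1+t$, and the only
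nonzero factor is $\Phi_{\{0,1,2\}}=-t/(1+t)$. For $|J|=2$ the quotient
$F_J/\Gamma$ is a point, and $\Phi_J$ equals $4t$ three times and $2t$
three times. The total is $1+u^2+20uv+v^2+(uv)^2$, as it must be for a
$K3$ surface.
\end{exam}

\section{The formula of Vafa}\label{sec-vafa}

The next statement is Vafa's formula \cite{Vaf89,KSS92}. For Chen-Ruan
cohomology it follows from the Landau-Ginzburg/Calabi-Yau correspondence
of Chiodo and Ruan \cite{ChR11}. We use their description of the sectors
and write their combinatorial matching of non-primitive classes as a
telescoping sum.

\begin{prop}\label{vafa}
If $X_w=\{W=0\}$ is quasi-smooth, then all $\Phi_{J(l)}$ are polynomials
and
\[ \Eorb(X_w;u,v)=\sum_{0\le l<w}
   t^{\age(l)-1}(-u)^{d+1-\size(l)}\,\Phi_{J(l)}(v/u). \]
\end{prop}

\begin{proof}
The orbifold $X_w$ is the quotient of the punctured cone
$\{W=0\}\setminus\{0\}$ by $\C^*$. For $0\le s<1$ let
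$U_s\subseteq\C^{d+1}$ be the subspace fixed by
$\lambda=\exp(2\pi\sqrt{-1}\,s)$. Its dimension is
$m=|\{i:sw_i\in\Z\}|$, and it cuts out the sector $X_s\subseteq X_w$. At
a fixed point of the punctured cone, $dW$ shows that $\lambda$ acts on
the normal line by $\lambda^w$. It acts trivially along the
$\C^*$-orbit. So the age of the sector is the integer
\[ A(s):=\sum_i\{sw_i\}-\{sw\}=\lfloor sw\rfloor-\sum_i\lfloor sw_i\rfloor, \]
and by definition $\Eorb(X_w;u,v)=\sum_st^{A(s)}E(X_s)$. We denote by
$A(s-)$ the left limit of the $1$-periodic step function $A$.

If $sw\notin\Z$, then $W=\lambda^wW$ on $U_s$, so $W$ vanishes there.
Hence $E(X_s)=(t^m-1)/(t-1)$. In this case $A(s-)=A(s)+m$.

If $s=l/w$, then $m=d+1-\size(l)$, $A(s)=\age(l)$ and
$A(s-)=A(s)+m-1$. Now $W$ is $\lambda$-invariant, so $\partial_iW$
vanishes on $U_s$ for $i\in J(l)$. Hence $W|_{U_s}$ has no critical point
except $0$, and its partial derivatives form a regular sequence. The
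Hilbert series of the finite-dimensional space $\Omega_{W|_{U_s}}$, in
the variable $\xi^{1/w}$, is therefore
\[ \prod_{i\notin J(l)}\xi^{q_i}\,\frac{1-\xi^{1-q_i}}{1-\xi^{q_i}}
   =\prod_{i\notin J(l)}\varphi_i(\xi). \]
So $\Phi_{J(l)}$ is a polynomial, and \eqref{EV} for the trivial group
gives
\[ E(X_s)=\frac{t^{m-1}-1}{t-1}+\frac{(-u)^m}{t}\,\Phi_{J(l)}(v/u). \]

The terms containing $\Phi_{J(l)}$ yield the stated formula. All other
terms, from both cases, add up to
\[ \sum_{0\le s<1}\frac{t^{A(s-)}-t^{A(s)}}{t-1}. \]
This is zero, since the jumps of the periodic step function $t^{A(s)}$
over one period sum to zero.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{CY} provides the compactification $X^\vee$. We insert
Corollary \ref{fermat} into Theorem \ref{closed}:
\[ \Est(X^\vee;u,v)=\sum_{J\subseteq I}\frac{t^{|J|}-t}{t(t-1)}\,\Phi_J(t)
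 +\frac1t\sum_{0\le l<w}\Phi_{J(l)}(t)\,(-u)^{\size(l)}
  \Big(\frac vu\Big)^{\age(l)}. \]
The first sum vanishes, because \eqref{phi} and $\sum_iq_i=1$ give
\[ \sum_{J\subseteq I}(t^{|J|}-t)\prod_{i\notin J}\varphi_i
   =\prod_{i\in I}(t+\varphi_i)-t\prod_{i\in I}(1+\varphi_i)=0. \]
This proves \eqref{formula}.

Let $\ow$ be transverse. In Proposition \ref{vafa}, replace $u$ by
$u^{-1}$ and multiply by $(-u)^{d-1}$. The $l$-th summand becomes
\[ (-1)^{\size(l)}\,u^{\size(l)-\age(l)-1}\,v^{\age(l)-1}\,\Phi_{J(l)}(uv), \]
which is the $l$-th summand of \eqref{formula}. It is a polynomial: for
$l\ne0$ we have $0<\age(l)<\size(l)$, and for $l=0$ we have
$\Phi_\emptyset(0)=0$.
\end{proof}

Comparing coefficients in the transverse case, we obtain
$h^{p,q}_{\rm str}(X^\vee)=h^{d-1-p,q}_{\rm orb}(X_w)$ for all $p$
and $q$.

\end{document}
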